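\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}\def\F{\mathbb{F}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}\def\PP{\mathbb{P}}
\def\B{\mathcal{B}}\def\M{\mathcal{M}}\def\N{\mathcal{N}}\def\E{\mathcal{E}}
\def\cP{\mathcal{P}}\def\cH{\mathcal{H}}\def\cA{\mathcal{A}}\def\cO{\mathcal{O}}
\def\bL{\mathbf{L}}\def\sE{\mathsf{E}}
\def\Berk{\mathrm{Berk}}\def\ad{\mathrm{ad}}\def\dR{\mathrm{dR}}\def\HT{\mathrm{HT}}
\def\red{\mathrm{red}}\def\Adm{\mathrm{Adm}}\def\Bun{\mathrm{Bun}}
\def\GL{\mathrm{GL}}\def\Spec{\mathrm{Spec}\,}\def\Nm{\mathrm{Nm}\,}\def\ex{\mathrm{ex}}
\def\tW{\widetilde{W}}\def\ov{\overline}

\begin{document}

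\title{Bruhat-Tits buildings and the reduction of Newton strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a $p$-adic field and $\mu$ a minuscule cocharacter. A point of the Bruhat-Tits building of $G$ defines an integral model of the flag variety of $\mu$. Shen and Zhao proved that the Gauss point of this model lies in the basic Newton stratum. We prove that in every projective model, the reduction of every Newton stratum is Zariski closed and of pure codimension $\langle 2\rho,\nu(b)\rangle$. For tamely ramified $G$ we compute these reductions at every point of the building, in terms of the Bruhat order on the admissible set. In particular we determine which residue polydiscs are contained in the $p$-adic period domain. For $\GL_n$ and a point inside an alcove, the answer is given by positroid varieties.
\end{abstract}

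\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Newton strata of a $p$-adic flag variety are defined by means of bundles on the Fargues-Fontaine curve. They are far from being algebraic subvarieties, and it is usually hard to decide in which stratum a given point lies. The purpose of this paper is to show that they become algebraic after reduction to the residue field, and to compute their reductions along the Bruhat-Tits building.

Let $G$ be a connected reductive group over a finite extension $F$ of $\Q_p$, and $\{\mu\}$ a conjugacy class of minuscule cocharacters. We fix a complete algebraically closed extension $C|F$ with value group $\R$ and residue field $k$. Let $X=\mathcal{F}\ell(G,\mu)_C$ be the flag variety and $N$ its dimension. Caraiani and Scholze \cite{CS} introduced the Newton stratification
\[X^\Berk=\coprod_{b\in B(G,\mu^{-1})}X^b .\]
The stratum $X^b$ has codimension $c(b)=\langle2\rho,\nu(b)\rangle$. The basic element $b_0$ gives the open stratum $X^{b_0}$, the Hodge-Tate period domain. By \cite{CFS}, it agrees with the explicit semistable locus only in the fully Hodge-Newton decomposable case. For other results on the shape of period domains, see \cite{GL, Mie}.

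A point $z$ of the building $\B(G,F)$ becomes hyperspecial over $C$. It therefore defines a smooth projective $O_C$-model of $X$, with special fiber $\ov X_z$ and reduction map
\[\red_z:X^\Berk\longrightarrow \ov X_z .\]
The fiber over $\bar x\in\ov X_z(k)$ is an open polydisc $]\bar x[$. The fiber over the generic point is a single point $\theta(z)$, and $\theta$ is the map of R\'emy-Thuillier-Werner \cite{RTW}. The main theorem of Shen and Zhao (\cite{SZ} Theorem 1.1) states that $\theta(z)\in X^{b_0}$. In other words, \emph{for $b\neq b_0$ the set $\red_z(X^b)$ misses the generic point}. We ask what this set is. Our first answer holds for all groups and all projective models.

\begin{thm}[Theorem \ref{thm purity}]\label{intro A}
Let $\mathfrak X$ be a flat projective $O_C$-scheme with generic fiber $X$. For every $b\in B(G,\mu^{-1})$, the image of $X^b$ under $\red:X^\Berk\to\mathfrak X_k$ is Zariski closed and of pure dimension $N-c(b)$. It contains the image of $X^{b'}$ for all $b'\geq b$.
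\end{thm}

Since $c(b)>0$ for $b\ne b_0$, this contains the theorem of Shen and Zhao. The upper bound for the dimension is obtained by their method. The new assertions are closedness and purity. We deduce them from a maximum principle for $X^b$, which comes from approximating the Hodge-Tate period map at finite level. The argument is modeled on the concavity of tropical varieties \cite{BG}.

Now assume that $G_\ad$ splits over a tamely ramified extension. Let $\tW$ be the Iwahori-Weyl group of $G_\ad$ over $\breve F$, with base alcove a $\sigma$-stable alcove whose closure contains $z$. Let $J$ be the set of simple reflections fixing $z$. An element $w\in\tW$ defines a $\sigma$-conjugacy class $[w]$, and $w$ is called \emph{straight} if $\ell(w)=c([w])$. We put
\[{}^J\!\Adm={}^J\tW\cap W_J\,\Adm(\mu^{-1})\,W_J .\]
This is the set which indexes the EKOR strata of Shimura varieties \cite{HR}. In section \ref{sec fiber} we define, by group theory over $k$, a decomposition
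\[\ov X_z=\coprod_{w\in{}^J\!\Adm}\ov X_{z,w}\]
into non empty smooth locally closed subvarieties of pure \emph{codimension} $\ell(w)$.

\begin{thm}[Theorem \ref{thm main}]\label{intro B}
Assume that $G_\ad$ splits over a tamely ramified extension. Let $z$ be any point of $\B(G,F)$, and let $b\in B(G,\mu^{-1})$.
\begin{enumerate}
\item For $\bar x\in \ov X_{z,w}(k)$, the polydisc $]\bar x[$ meets $X^b$ if and only if $b=[y]$ for some $y\le w$.
\item The set $\red_z(X^b)$ is the union of the closures of the $\ov X_{z,y}$, where $y$ runs over the straight elements of ${}^J\!\Adm$ with $[y]=b$.
\end{enumerate}
\end{thm}

Write $w=w'\tau$ with $w'$ in the affine Weyl group and $\ell(\tau)=0$. Let $\mathrm{supp}_\sigma(w)$ be the smallest $\mathrm{Ad}(\tau)\circ\sigma$-stable set of simple reflections containing those which occur in $w'$. We obtain the largest set defined by reduction at $z$ that can replace the point $\theta(z)$ in the theorem of Shen and Zhao.

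\begin{cor}[Corollary \ref{cor tube}]\label{intro C}
Under the same assumption, a subset $V\subset\ov X_z$ satisfies $\red_z^{-1}(V)\subset X^{b_0}$ if and only if it lies in the union of those $\ov X_{z,w}$ for which $\mathrm{supp}_\sigma(w)$ generates a finite group.
\end{cor}

For $\GL_n$ this gives a concrete test, with no coprimality condition. Let $\mu=(1^d,0^{n-d})$ with $0<d<n$, and let $v$ be the valuation of $C$, normalized by $v(F^\times)=\Z$. For $i\in\Z/n$ put $I_i=\{i+1,\dots,i+d\}\subset\Z/n$.

\begin{cor}[Subsection \ref{subsec GLn}]\label{intro D}
Let $z$ be the point of the standard apartment given by real numbers $z_1>\dots>z_n>z_1-1$. Let $x\subset C^n$ be a subspace of dimension $d$, with Pl\"ucker coordinates $p_I$. The polydisc $]\red_z(x)[$ is contained in $X^{b_0}$ if and only if there is a $j$ such that the function
\[I\longmapsto v(p_I)+\sum_{l\in I}z_l\]
attains its minimum at $I_i$ for all $i\equiv j \pmod{\gcd(d,n)}$.
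\end{cor}

The idea of the proof of Theorem \ref{intro B} is to treat the Fargues-Fontaine curve as a Tate curve. Its special fiber should be $\PP^1_k$, with $0$ and $\infty$ glued by Frobenius. The point $z$ gives a parahoric structure at the node, and a point of $\ov X_z$ gives a modification of the trivial bundle at $1\in\PP^1_k$. The bundles on this nodal curve are classified by ${}^J\tW$, which defines the $\ov X_{z,w}$. We show that the bundles parametrized by $]\bar x[$ are exactly the lifts of the bundle attached to $\bar x$. Kedlaya's comparison of generic and special slopes bounds their Newton points, and Theorem \ref{intro A} shows that the bound is attained.

Apart from \cite{SZ}, the closest earlier work is that of Andreatta \cite{And}; see also Howard \cite{How} for Shimura curves. For a Shimura variety of Hodge type with hyperspecial level at $p\geq5$, Andreatta bounds the Ekedahl-Oort type of a point in terms of the fine Deligne-Lusztig stratum containing the reduction of its Hodge-Tate period. He also shows that the two closure orders are opposite. For hyperspecial $z$ our strata are the fine Deligne-Lusztig varieties. So in his setting the ``only if'' part of Theorem \ref{intro B} (1) is essentially due to him, by a different method. The relation between positroid varieties, affine flag varieties and admissible sets was found by Knutson-Lam-Speyer, Snider and He-Lam \cite{KLS, Sni, HL}. We also rely on the zip data of Pink-Wedhorn-Ziegler \cite{PWZ} and on He's results on straight elements \cite{He}.

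The paper is organized as follows. Section \ref{sec purity} proves Theorem \ref{intro A}. Section \ref{sec fiber} constructs the strata $\ov X_{z,w}$. Section \ref{sec FF} compares them with the Newton strata and proves Theorem \ref{intro B}. Section \ref{sec ex} treats examples and lists what remains open.

\medskip\noindent\textbf{Notations}:
\begin{itemize}
\item $\pi$ is a uniformizer of $F$, $\F_q$ its residue field, and $\breve F\subset C$ the completed maximal unramified extension, with Frobenius $\sigma$. The valuations of $C$ and $C^\flat$ are both denoted by $v$.
\item Replacing $G$ by $G_\ad$ changes neither the building, nor $X$, nor $B(G,\mu^{-1})$, nor the Newton strata. So \emph{we assume that $G$ is adjoint}.
\item $P_\mu$ is the group of $g$ such that $\lim_{t\to0}\mu(t)g\mu(t)^{-1}$ exists, and $\lambda=\mu^{-1}$. As in \cite{CS}, a point $x=hP_\mu\in X(C)$ corresponds to the lattice $\tilde h\lambda(\xi)G(B_\dR^+)$, where $\tilde h\in G(B^+_\dR)$ lifts $h$ and $\xi$ is a uniformizer. The class $b(x)$ is that of the modification $\E_x$ of the trivial $G$-bundle by this lattice.
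\item ${}^J\tW$ and ${}^J\tW^J$ are the sets of minimal representatives of $W_J\backslash\tW$ and $W_J\backslash\tW/W_J$. The longest element of $W_J$ is $w_J$.
\end{itemize}

\section{Newton strata and integral models}\label{sec purity}

In this section $G$ is arbitrary. We fix a flat projective model $\mathfrak X$ of $X$ over $O_C$ and an element $b\in B(G,\mu^{-1})$.

\subsection{Newton strata and local Shimura varieties}
We use two known facts.

\smallskip
(N1) The closure of $X^b$ is $X^{\geq b}=\bigcup_{b'\geq b}X^{b'}$. This is Viehmann's theorem on the topology of $\Bun_G$ (\cite{Vie} Theorem 1.1). It applies over $C$ because $X^\Diamond\to\Bun_G\times\mathrm{Spd}\,C$ is open, and this base change does not affect the topology of $\Bun_G$ (\cite{FS} Corollary V.2.3).

\smallskip
(N2) The local Shimura varieties attached to $b$ form a tower $(\M_K)_K$ of smooth, partially proper rigid spaces over $C$ of pure dimension $N$, with finite \'etale surjective transition maps. The Hodge-Tate period map $\pi_\HT:\M_\infty=\varprojlim\M_K^\Diamond\to X^\Diamond$ has image the stratum of $b$, and its geometric fibers are isomorphic to $\underline{\mathrm{Aut}}(\E_b)$. See \cite{SW} Lectures 23, 24 and \cite{CFS} section 5. Since $\mu$ is minuscule, the slopes of $\ad\,\E_b$ are at most $1$. So this group is, as a space, the product of a locally profinite set and a perfectoid open polydisc of dimension $c(b)$ (\cite{FS} Propositions III.5.1 and II.2.5).

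\smallskip
We regard the $\M_K$ as Berkovich spaces without boundary. By a point of $\M_\infty$ we mean a point $\tilde y=(y_K)_K$ of the inverse limit of these topological spaces. Let $\cH(\tilde y)$ be the completion of $\bigcup_K\cH(y_K)$. By the Ax-Sen-Tate theorem, the value at $\tilde y$ of a function on $\M_\infty$ lies in $\cH(\tilde y)$. For a point $y$ of any of our spaces, let $d(y)$ be the transcendence degree over $k$ of the residue field of $\cH(y)$. The next lemma is a local form of the dimension formula of \cite{CS,CFS}.

\begin{lem}\label{lem dim}
We have $d(y)\le N-c(b)$ for all $y\in X^b$. Every non empty open subset of $X^b$ contains a $C$-point, and a point with $d(y)=N-c(b)$.
\end{lem}
\begin{proof}
We have $d(\tilde y)=d(y_K)\leq N$. By (N2), the maximum of $d(\tilde y)-d(y)$ on $\pi_\HT^{-1}(y)$ is $c(b)$. This gives the inequality, with equality if $d(\tilde y)=N$ for some $\tilde y$ above $y$. A non empty open subset of $\M_\infty$ contains the inverse image of a non empty open subset of some $\M_K$. The latter contains $C$-points, and points with $d(y_K)=N$.
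\end{proof}

\begin{lem}\label{lem approx}
Let $y\in X^b$, let $f_1,\dots,f_n$ be analytic functions on an open neighborhood $V$ of $y$ in $X^\Berk$, and let $\varepsilon>0$. There are $K$, an open $U\subset\M_K$ with inverse image $U_\infty\subset\M_\infty$, and $f'_i\in\cO(U)$, such that $y\in\pi_\HT(U_\infty)\subset V$ and $|\pi_\HT^*f_i-f'_i|<\varepsilon$ on $U_\infty$.
\end{lem}
\begin{proof}
Choose $\tilde y$ above $y$. The local rings $\cO_{\M_K,y_K}$ together have dense image in $\cH(\tilde y)$. So we can find germs $f_i'$ satisfying the inequalities at $\tilde y$. By continuity these hold on a neighborhood of $\tilde y$, which can be taken of the form $U_\infty$ after shrinking $K$.
\end{proof}

\subsection{A maximum principle}
For $r\in\R_{>0}^n$ let $\eta_r\in\A_C^{n,\Berk}$ be the Gauss point of polyradius $r$. A tuple $f=(f_1,\dots,f_n)$ maps $y$ to $\eta_r$ if and only if $|f_i(y)|=r_i$ and the residues of the $f_i(y)/a_i$ are algebraically independent over $k$, where $a_i\in C$ and $|a_i|=r_i$. This condition is unchanged if each $f_i(y)$ is changed by less than $r_i$.

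\begin{prop}\label{prop max}
\begin{enumerate}
\item The set $\red(X^b)$ is stable under specialization.
\item Let $V\subset X^\Berk$ be open and $f:V\to\A_C^{n,\Berk}$ a morphism. The set of $r\in\R^n_{>0}$ with $\eta_r\in f(V\cap X^b)$ is open.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $y\in X^b$, and let $s$ be a specialization of $\red(y)$. Choose an affine open $\Spec\cA\subset\mathfrak X$ containing $s$, and generators $f_1,\dots,f_n$ of the $O_C$-algebra $\cA$. We view $\Spec\cA_k$ inside $\A^n_k$. Apply Lemma \ref{lem approx} with $V=(\Spec\cA_C)^\Berk$ and $\varepsilon=1$. Let $y_K\in U$ be the image of a point of $U_\infty$ above $y$. The $f_i'(y_K)$ have the same residues as the $f_i(y)$. So some valuation ring of the residue field of $\cH(y_K)$ contains $k$ and these residues, and has center $s$ on $\A^n_k$.

As $U$ is partially proper, this valuation defines a point of $U^\ad$. That point has an affinoid neighborhood $U'$ on which $|f_i'|\le1$. Thus $s$ is in the image of the canonical reduction $\widetilde{U'}\to\A^n_k$. The Berkovich space of $U'$ surjects onto $\widetilde{U'}$ (\cite{Ber} Proposition 2.4.4), so it has a point at which $f'$ reduces to $s$. Lift this point to $U_\infty$ and apply $\pi_\HT$. We get a point of $X^b$ with reduction $s$.

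(2) Suppose $f(y)=\eta_r$ with $y\in V\cap X^b$. Apply Lemma \ref{lem approx} with $\varepsilon<\min r_i$, and take $y_K$ as above. Then $f'(y_K)=\eta_r$. We use three results of Ducros (\cite{Duc} sections 9.2 and 10.3): a morphism is flat above a point whose local ring is a field; the flat locus is open; a flat morphism without boundary is open. The local ring of $\eta_r$ is a field. Hence $f'(U)$ contains $\eta_{r'}$ for all $r'$ near $r$. If moreover $\min r_i'>\varepsilon$, a point of $U_\infty$ sent to $\eta_{r'}$ by $f'$ is also sent to $\eta_{r'}$ by $f\circ\pi_\HT$.
\end{proof}

\begin{thm}\label{thm purity}
We have $\red(X^b)=\red(X^{\geq b})$, and this set is Zariski closed of pure dimension $N-c(b)$.
\end{thm}
\begin{proof}
Put $m=N-c(b)$ and $Z=\red(X^{\geq b})$. The inverse image of $X^{\geq b}$ in $X^\ad$ is closed, so its image $Z'$ under the specialization map $X^\ad\to\mathfrak X_k$ is pro-constructible. We have $Z\subset Z'$, and every point of $Z'$ is a specialization of a point of $Z$. By Proposition \ref{prop max} (1), $Z=Z'$ and this set is stable under specialization. So it is closed. The closure of $\red(y)$ has dimension at most $d(y)$, hence $\dim Z\le m$ by Lemma \ref{lem dim}.

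Suppose that $Z$ has dimension $n<m$ at a closed point $\bar x$. Choose an affine neighborhood $\Spec\cA$ of $\bar x$ in $\mathfrak X$, and $f_1,\dots,f_n\in\cA$ whose only common zero on $Z\cap\Spec\cA$ is $\bar x$. The set $V=\red^{-1}(\Spec\cA_k)$ is compact, and $D=\red^{-1}(\bar x)\subset V$ is open in $X^\Berk$. By (N1) and Lemma \ref{lem dim} there is $y\in D\cap X^b$ with $d(y)=m>n$. Since $v(C^\times)=\R$, we can find $h_0,\dots,h_n\in\cA_C$ with $|h_i(y)|=1$ and with algebraically independent residues at $y$.

Choose $a\in C$ with $0<|a|<1$ and $ah_i\in\mathfrak m_C\cA$ for all $i$. Then choose $j\geq1$ with $|f_i(y)|^j<|a|$ for all $i$, and replace $f_i$ by $f_i^j+ah_i$. This does not change the zeros on the special fiber, and now $\Phi=(h_0,f_1,\dots,f_n)$ maps $y$ to $\eta_{(1,|a|,\dots,|a|)}$. So
\[\Sigma=\{r\in\R_{>0}\times(0,1)^n\mid \eta_r\in\Phi(V\cap X^{\geq b})\}\]
is non empty. It is closed in $\R_{>0}\times(0,1)^n$, as $V\cap X^{\geq b}$ is compact. A point of $V\cap X^{\geq b}$ at which all $|f_i|<1$ lies in $D$. So $\Sigma$ is open, by Proposition \ref{prop max} (2) applied to $D$ and the $b'\geq b$. Hence $\Sigma=\R_{>0}\times(0,1)^n$. This is absurd, because $h_0$ is bounded on $V$.

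Thus $Z$ has pure dimension $m$. By Lemma \ref{lem dim}, its generic points do not lie in $\red(X^{b'})$ for $b'>b$. So they lie in $\red(X^b)$, and $Z=\red(X^b)$ by Proposition \ref{prop max} (1).
\end{proof}

\section{Stratifications of the special fibers}\label{sec fiber}

From now on $G$ splits over a tamely ramified extension, and $z\in\B(G,F)$ is fixed. In this section we work over $k$.

\subsection{The loop group attached to a point of the building}
Choose a maximal $\breve F$-split torus $S$ defined over $F$, and a $\sigma$-stable alcove in its apartment whose closure contains $z$. Let $\breve F'=\breve F(\pi')\subset C$ split $G$, where $\pi'^e=\pi$ and $p\nmid e$, and put $\Gamma=\mathrm{Gal}(\breve F'|\breve F)$. We write
\[G_{\breve F}=(\mathrm{Res}_{\breve F'|\breve F}H)^\Gamma .\]
Here $H$ is a pinned split adjoint group over $\Z$ on which $\Gamma$ acts by pinned automorphisms, and the torus $T$ of the pinning corresponds to the centralizer of $S$. The group $T^\Gamma$ is a split torus with generic fiber $S$; we denote it also by $S$. We view $z$ in $X_*(T)_\R^\Gamma$, so that the root element $x_\alpha(f)$ fixes $z$ if and only if $v(f)+\alpha(z)\geq0$. We take $\mu\in X_*(T)$.

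Let $\Gamma$ act on a variable $t$ as it acts on $\pi'$. Put $u=t^e$ and
\[\bL=H(k[t,t^{-1}])^\Gamma .\]
Let $\Nm$ be the norm for the action of $\Gamma$ on points of $T$. Each $w\in\tW$ has a representative $\dot w(\pi')$, where $\dot w(t)\in H(O_{\breve F}[t,t^{-1}])^\Gamma$ is the product of some $\Nm\chi(t)$, $\chi\in X_*(T)$, and a Tits lift of a Weyl group element. We write $\dot w$ for the image of $\dot w(t)$ in $\bL$, and $t^\chi\in\tW$ for the class of $\Nm\chi(\pi')$. The set $\Adm(\mu^{-1})$ consists of the $w$ with $w\le t^{\lambda'}$ for some conjugate $\lambda'\in X_*(T)$ of $\lambda$.

Grade $\mathrm{Lie}\,H\otimes k[t,t^{-1}]$ by giving degree $\alpha(z)$ to the weight space of $\alpha$, and degree $1/e$ to $t$. View $\bL$ in its adjoint representation. Let $M$ be the identity component of the algebraic group of elements of degree $0$. Let $U^+$ (resp. $U^-$) be the group of $g\in\bL$ such that $g-1$ has only terms of positive (resp. negative) degree. Put $P^\pm=M\ltimes U^\pm$, with projections $\mathrm{pr}:P^\pm\to M$. The same construction for an interior point of the alcove gives $I^\pm\subset P^\pm$.

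We use the standard structure theory of the affine Kac-Moody group $\bL$; see \cite{AB} Chapter 8, \cite{PR} and \cite{HNY} section 1.
\begin{itemize}
\item Substituting $t$ for $\pi'$ identifies the affine roots and the Iwahori-Weyl group of $G_{\breve F}$ with those of $\bL$. It identifies $M$ with the reductive quotient over $k$ of the parahoric model $\mathcal G_z$ of $G$. So $M$ has a Frobenius endomorphism $\sigma$, which preserves $S_k$ and the Borel subgroup $B=M\cap I^+$.
\item The groups $P^\pm$ and $P^-\cap\dot wP^+\dot w^{-1}$ are generated by $S(k)$ and the affine root groups which they contain.
\item We have $\bL=\coprod_{w\in{}^J\tW^J}P^-\dot wP^+$. The stratum of $w$ has codimension $\ell(w)$, and its closure is the union of the strata of the $w'\geq w$. The same holds for $I^\pm$ and $\tW$.
\end{itemize}

\subsection{Bundles on the projective line glued by Frobenius}
Let $\cP$ be the smooth affine group scheme on the projective $u$-line which equals $(\mathrm{Res}\,H)^\Gamma$ away from $0,\infty$ and is parahoric at these two points, with $\cP(k[u])=P^+$ and $\cP(k[u^{-1}])=P^-$. The stack $\Bun_\cP$ is smooth and algebraic, and its $k$-points are classified by $P^-\backslash\bL/P^+$, compatibly with codimensions and closures (\cite{Hei}, \cite{HNY} section 1). The trivial torsor is an open point, with automorphism group $M$.

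A $\cP$-torsor $\E$ induces $M$-torsors $\E_0$ and $\E_\infty$ at the two points. Let $\N$ be the stack of pairs
\[(\E,\ \iota:\sigma_*\E_\infty\xrightarrow{\sim}\E_0).\]
It is smooth over $\Bun_\cP$, with fibers $M$. For a $k$-point of $\N$, choose sections $\gamma_-$ on $\PP^1\setminus\{0\}$ and $\gamma_+$ on $\PP^1\setminus\{\infty\}$ which correspond under $\iota$. The element $g=\gamma_-^{-1}\gamma_+\in\bL$ is well defined up to the action $g\mapsto p_-gp_+^{-1}$ of
\[\sE=\{(p_-,p_+)\in P^-\times P^+\mid \mathrm{pr}(p_+)=\sigma(\mathrm{pr}(p_-))\}.\]
Thus the isomorphism classes in $\N(k)$ are the $\sE$-orbits in $\bL$. Let $\N_w$ be the point given by $\dot w$.

\begin{prop}\label{prop orbits}
\begin{enumerate}
\item The $\dot w$ with $w\in{}^J\tW$ form a system of representatives of the $\sE$-orbits. For such $w$, the orbit contains $\dot wB$, and $\N_w$ has codimension $\ell(w)$.
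\item Let $y,w\in{}^J\tW$. If $\omega^{-1}y\sigma(\omega)\le w$ for some $\omega\in W_J$, then $\N_w$ lies in the closure of $\N_y$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Fix $w_1\in{}^J\tW^J$, and put $J_1=J\cap w_1^{-1}Jw_1$ and $J_2=w_1J_1w_1^{-1}$. Every orbit in $P^-\dot w_1P^+$ meets $\dot w_1M$. Two elements $\dot w_1m$ and $\dot w_1m'$ are equivalent if and only if
\[m'=\mathrm{pr}(\dot w_1^{-1}p\dot w_1)\,m\,\sigma(\mathrm{pr}(p))^{-1}\quad\text{for some }p\in P^-\cap\dot w_1P^+\dot w_1^{-1}.\]
Let $Q_{J_i}\supset B$ be the standard parabolic subgroups of $M$, and $Q_{J_i}^-$ their opposites. Inspecting root groups, we see that the pairs $(\mathrm{pr}(\dot w_1^{-1}p\dot w_1),\sigma(\mathrm{pr}(p)))$ form the zip group of the zip datum
\[(M,\ Q_{J_1}^-,\ \sigma(Q_{J_2}),\ \sigma\circ\mathrm{int}(\dot w_1)).\]
Its isogeny has zero differential, and $(B,S_k,g_0)$ is a frame, where $g_0$ lifts $w_{J_1}w_J$.

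By \cite{PWZ} Theorems 1.3 and 1.5, the orbits are represented by the $g_0\dot\omega'$, where $\omega'\in W_J$ is minimal in $W_{w_JJ_1w_J}\omega'$. The orbit of $g_0\dot\omega'$ contains $g_0B\dot\omega'B$ and has dimension $\dim Q_{J_1}+\ell(\omega')$. The elements $\omega=w_{J_1}w_J\omega'$ run over ${}^{J_1}W_J$, and $\ell(\omega)=\dim M/Q_{J_1}-\ell(\omega')$ is the codimension of the orbit. Finally, the $w_1\omega$ run over ${}^J\tW\cap W_Jw_1W_J$, and $\ell(w_1\omega)=\ell(w_1)+\ell(\omega)$.

(2) Let $*$ be the Demazure product. Writing $w_Jy=(w_J\omega)(\omega^{-1}y\sigma(\omega))\sigma(\omega)^{-1}$, we get
\[w_Jy\le(w_J\omega)*w*\sigma(\omega)^{-1}.\]
Replace $\omega$ by a minimal element of $W_J$ satisfying this inequality. As $w\in{}^J\tW$, the right side equals $w_J\omega w\sigma(\omega_1)^{-1}$ for some $\omega_1\le\omega$. Since $w_J\omega\le w_J\omega_1$, the inequality also holds for $\omega_1$. Hence $\omega_1=\omega$, that is, $w_Jy\le w_J\omega w\sigma(\omega)^{-1}$. It follows that $\dot\omega\dot w\sigma(\dot\omega)^{-1}\in\sE\cdot\dot w$ lies in the closure of
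\[\dot w_J^{-1}I^-\dot w_J\dot yI^+=U^-B\dot yBU^+ .\]
By (1), this set is contained in $\sE\cdot(\dot yB)=\sE\cdot\dot y$.
\end{proof}

\subsection{The strata}
We identify the fiber of $\cP$ at $u=1$ with $H_k$, by evaluation at $t=1$. We also identify $\ov X_z$ with $H_k/P_\mu$, by means of the element $\zeta^\sharp\in T(C)$ of subsection \ref{subsec rings}. Modifying the trivial object of $\N$ at $u=1$, with type $\lambda$, defines a morphism $\beta:\ov X_z\to\N$. We put
\[\ov X_{z,w}=\beta^{-1}(\N_w)\qquad(w\in{}^J\tW).\]
Explicitly, let $\bar x\in\ov X_z(k)$ and choose $(p_-,p_+)\in\sE$ with $p_-(1)P_\mu=p_+(1)P_\mu=\bar x$. Put $\lambda_\pm=\Nm\lambda(1-t^{\pm1})$. Then $p_\pm\lambda_\pm$ are sections of the modified torsor which correspond under $\iota$. So $\beta(\bar x)$ is the orbit of
\begin{equation}\label{eq beta}
\lambda_-^{-1}\,p_-^{-1}\,p_+\,\lambda_+\in\bL .
\end{equation}

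Such a pair exists, because evaluation $U^\pm\to H(k)$ is surjective. Indeed, let $U_0$ be the unipotent radical of the Borel subgroup of the pinning or of its opposite. The group of $g\in U_0(k[t])$ with $g\equiv1\bmod t^j$ surjects onto $U_0(k[t]/(t^e-1))$. The kernel is a successive extension of $k$-vector spaces, so the map is surjective on $\Gamma$-invariants. For large $j$ this shows that $U_0(k)$ is in the image of $U^+$. The two groups $U_0(k)$ generate $H(k)$. The case of $U^-$ is symmetric.

\begin{prop}\label{prop strata}
The morphism $\beta$ is smooth. The variety $\ov X_{z,w}$ is non empty if and only if $w\in{}^J\!\Adm$. In this case it is smooth of pure codimension $\ell(w)$.
\end{prop}
\begin{proof}
By Lang's theorem, the trivial object is the only point of $\N$ above the trivial torsor, and it defines an \'etale map $\Spec k\to\N$. As $\lambda$ is minuscule, both projections from the Hecke stack of modifications of type $\lambda$ at $u=1$ to $\N$ are bundles in flag varieties. Now $\ov X_z$ is the fiber of one projection over the trivial object, and $\beta$ is induced by the other. So $\beta$ is smooth. With Proposition \ref{prop orbits} (1) this gives the last assertion.

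A point of $\N$ is in the image of $\beta$ if and only if its $\cP$-torsor has a trivial modification of type $\lambda^{-1}$. So it suffices to determine the image of $\ov X_z$ in $\Bun_\cP$, which is open. The fibers of $\ov X_z\to\Bun_\cP$ are stable under $S_k\subset M$, so the closure of each non empty fiber contains an $S_k$-fixed point. The image is thus the set of generizations of the images of the fixed points. The centralizer of $S_k$ in $H_k$ is $T_k$, so the fixed points correspond to the conjugates $\lambda'\in X_*(T)$ of $\lambda$. By \eqref{eq beta} with $\lambda'$ in place of $\lambda$ and $p_\pm=1$, they are sent to the elements $\Nm\lambda'(-t)$. These represent the $t^{\lambda'}$.
\end{proof}

\subsection{Straight elements}
For $w\in\tW$ put $B(w)=\{[y]\mid y\le w\}\subset B(G)$. We recall two results of He (\cite{He} Theorem 2.1 with its proof, and Theorem 3.1; the part of the latter that we use concerns only the pair $(\tW,\sigma)$).

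\smallskip
(H1) The class of any element of the Iwahori double coset of $w$ in $G(\breve F)$ lies in $B(w)$. This remains true, with the same proof, if $\ov\F_q$ is replaced by a larger algebraically closed field.

\smallskip
(H2) If $b'\in B(w)$, $\kappa(b)=\kappa(b')$ and $\nu(b)\le\nu(b')$, then $b=[y]$ for a straight $y\le w$.

\begin{lem}\label{lem straight}
Let $w\in{}^J\!\Adm$ and $b\in B(w)$. There is a straight $y\in{}^J\!\Adm$ with $[y]=b$ such that $\ov X_{z,w}$ lies in the closure of $\ov X_{z,y}$.
\end{lem}
\begin{proof}
By (H2) there is a straight $y\le w$ of class $b$. Straightness means that lengths add in $y\sigma(y)\sigma^2(y)\cdots$. If $sy<y$ for some $s\in J$, then $sy\sigma(s)$ is again straight, and its infinite reduced word is obtained by deleting an initial letter $s$. This lowers by one the number of reflections of $W_J$ among the inversions of the word. After finitely many steps we reach a straight element $y\in{}^J\tW$ of class $b$, which satisfies the hypothesis of Proposition \ref{prop orbits} (2). As $\beta$ is open, taking inverse images under $\beta$ commutes with taking closures. So $\ov X_{z,w}$ lies in the closure of $\ov X_{z,y}$. In particular $\ov X_{z,y}\neq\emptyset$, and $y\in{}^J\!\Adm$.
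\end{proof}

\section{Comparison with the Newton strata}\label{sec FF}

In this section we describe bundles on the Fargues-Fontaine curve by Frobenius matrices on a circle, and we reduce these matrices to $\bL$. For the period rings we refer to \cite{FF} Chapters 1, 2 and \cite{KL} section 5.

\subsection{Frobenius matrices and their reductions}\label{subsec rings}
Since $O_{C^\flat}^\times$ is divisible, there is a homomorphism $\R\to C^{\flat,\times}$, $r\mapsto\varpi^r$, with $v(\varpi^r)=r$ and $(\varpi^{1/e})^\sharp=\pi'$. We also fix a section $k\subset O_{C^\flat}$. On $W_{O_F}(O_{C^\flat})[1/\pi[\varpi]]$ we have the multiplicative valuations
\[v_s\Big(\sum_j[c_j]\pi^j\Big)=\min_j\,(j+s\,v(c_j)),\qquad v_s\circ\varphi=v_{qs}.\]
Let $R$ be the completion for $v_1$, and $A$ the completion for $\min(v_1,v_q)$. These are the rings of functions on the circle $s=1$ and on the annulus $1\le s\le q$. They are principal ideal domains. We have two maps $A\to R$, the inclusion and $\varphi$. Fontaine's map $R\to C$ is written $f\mapsto f^\sharp$; its kernel is generated by $\xi=\pi-[\varpi]$.

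For $g\in G(R)$, glue the two ends of the trivial $G$-bundle on the annulus by $g\varphi$. This gives a $G$-bundle on the Fargues-Fontaine curve, and so by \cite{Far} a class $b(g)\in B(G)$. We have $b(ag\varphi(a)^{-1})=b(g)$ for $a\in G(A)$, and $b(g)=[g]$ for $g\in G(\breve F)$.

The point $z$ defines a valuation on $\mathfrak g\otimes_F\breve F'$, where $\mathfrak g=\mathrm{Lie}\,G$: a $\Z$-basis of $\mathrm{Lie}\,H$ consisting of weight vectors is orthogonal, and a basis vector of weight $\alpha$ has valuation $\alpha(z)$. By tame descent for the building of $\GL(\mathfrak g)$ (\cite{Pra}), this valuation has an orthogonal basis $(Y_i)$ in $\mathfrak g$. So for a uniform Banach $\breve F$-algebra $(\Lambda,v)$ we get valuations on $\mathfrak g\otimes_F\Lambda$ and on $\mathrm{End}(\mathfrak g)\otimes_F\Lambda\supset G(\Lambda)$. The relation $v_1\circ\varphi=v_q$ persists. Put
\[G(\Lambda)_r=\{g\mid v(g-1)\geq r\}\quad(r\geq0),\qquad G(\Lambda)_+=\bigcup_{r>0}G(\Lambda)_r .\]
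These are normal subgroups of $G(\Lambda)_0$.

Put $t=\pi'/[\varpi^{1/e}]\in A'=A\otimes_{\breve F}\breve F'$, so that $u=\pi/[\varpi]$. The unit ball of $R\otimes_{\breve F}\breve F'$ modulo its open unit ball is $k[t,t^{-1}]$. Let $\zeta\in S(A)$ be given by $\alpha(\zeta)=[\varpi^{\alpha(z)}]$. The adjoint representation of $H$ is a closed immersion over $\Z$. So $g\in G(R)_0$ means that $\zeta g\zeta^{-1}$ is an integral point of $H$. Reducing this point, we get a homomorphism
\[G(R)_0\longrightarrow\bL,\qquad g\longmapsto\bar g,\]
with kernel $G(R)_+$. In the same way $G(C)_0=(\zeta^\sharp)^{-1}H(O_C)\zeta^\sharp$ is the stabilizer of $z$, and $g^\sharp$ reduces to $\bar g(1)$. The orbits of $G(C)_+$ in $X(C)$ are the sets $]\bar x[\,(C)$.

\begin{lem}\label{lem ex}
There is a bijection $\ex:\{Y\in\mathfrak g\otimes\Lambda\mid v(Y)>0\}\to G(\Lambda)_+$, functorial in $\Lambda$, with $v(\ex(Y)-1)=v(Y)$ and $v(\ex(Y)-1-\ad\,Y)\geq2v(Y)$.
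\end{lem}
\begin{proof}
Over $\breve F'$, the coordinates on the big cell give an isomorphism $l$, tangent to the identity, from the analytic group $\{v(g-1)>0\}$ to the open polydisc $\{v(Y)>0\}$. As $p\nmid e$, the average $l'$ of the $\Gamma$-conjugates of $l$ maps to the same polydisc. Then $l'\circ l^{-1}$ is an endomorphism of an open polydisc which fixes $0$ and is tangent to the identity, hence an automorphism. So $l'$ is an isomorphism defined over $\breve F$. Let $\ex$ be its inverse. The estimates follow from the Schwarz lemma and $v(\ad\,Y)=v(Y)$.
\end{proof}

\begin{lem}\label{lem lift}
\begin{enumerate}
\item The map $G(A)_+\to G(C)_+\times G(C)_+$, $a\mapsto(a^\sharp,\varphi(a)^\sharp)$, is surjective.
\item Every element of $G(R)_+$ has the form $a^{-1}\varphi(a)$ with $a\in G(A)_+$.
\item Every element of $\sE$ has the form $(\bar a,\ov{\varphi(a)})$ with $a\in G(A)_0$.
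\end{enumerate}
\end{lem}
\begin{proof}
For (1) and (2) consider the $F$-linear maps
\[A\to C\times C,\quad f\mapsto(f^\sharp,\varphi(f)^\sharp),\qquad\text{and}\qquad 1-\varphi:A\to R.\]
It suffices to show that an element of valuation $\geq r$ in either target has a preimage of valuation $\geq r$. Indeed, by Lemma \ref{lem ex} and the basis $(Y_i)$, we can then improve an error of level $r$ to level $2r$ by an element of $G(A)_r$, and the iteration converges.

The elements $\varphi^{-1}(1-u)$ and $1-u^{-1}$ of $A$ have valuation $0$. The first map sends them to (unit, $0$) and ($0$, unit). So the required preimages of $(c,0)$ and $(0,c)$ can be taken of the form
\[\pi^j[c']\,\varphi^{-1}(1-u)\ \text{ with }v(c')\geq0,\qquad \pi^j[c'](1-u^{-1})\ \text{ with }v(c')\le0 .\]
For the second map, note that $f\in R$ is a convergent sum of terms $[c]\pi^j$ of valuation $\geq v_1(f)$. Choose $c'$ with $c'-c'^q=c$ and $\min(v(c'),qv(c'))\geq v(c)$. Then $(1-\varphi)[c']-[c]\in\pi[c]W_{O_F}(O_{C^\flat})$. So we can solve the equation up to an error of valuation $\geq v_1(f)+1$, and iterate.

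(3) For $m\in M$, the pair $(m,\sigma(m))$ is obtained from a lift of $m$ to $\mathcal G_z(W_{O_F}(k))\subset G(A)_0$. Next consider $(p_-,1)$ with $p_-\in U^-$. We first ignore $\Gamma$. Let $M_H,U_H^-\subset H(k[t,t^{-1}])$ be the analogues of $M,U^-$. The reductions of those $a\in H(A')_0$ with $v_q(a-1)>0$ form a group. It is normalized by $M_H$, since $M_H$ lifts to $H(A')_0$ as above. It contains $x_\alpha(ct^j)$ whenever $c\in k$ and $\delta=\alpha(z)+j/e<0$: the element $a=x_\alpha([c\varpi^{-\delta}]\pi'^j)$ is a lift, and $v_s(a-1)\geq(1-s)\delta$ for $s\geq1$. So this group contains $U_H^-$.

The lifts of $p_-$ of this kind form a $\Gamma$-equivariant torsor under $H(A')_+$. A cocycle describing it takes values in some $H(A')_r$ with $r>0$. This group is complete for the filtration by the $H(A')_{2^ir}$, whose graded pieces are $\Z_p$-modules. As $p\nmid e$, the cocycle is a coboundary. Thus there is a lift in $G(A)_0$. For $(1,p_+)$ with $p_+\in U^+$, argue in the same way on the annulus $1/q\le s\le1$ and apply $\varphi^{-1}$. These three kinds of pairs generate $\sE$.
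\end{proof}

\subsection{Residue polydiscs and lifts of Frobenius matrices}

\begin{prop}\label{prop disc}
For $\bar x\in\ov X_{z,w}(k)$ we have
\[\{b(x)\mid x\in\,]\bar x[\,(C)\}=\{b(g)\mid g\in G(R)_0,\ \bar g=\dot w\}.\]
\end{prop}
\begin{proof}
Choose $(p_-,p_+)$ as in \eqref{eq beta}. By Lemma \ref{lem lift} (3), we may replace $\dot w$ on the right side by the element \eqref{eq beta}.

The point of modification has two preimages in the annulus, the zeros of $\xi$ and of $\varphi^{-1}(\xi)$. So an element $\gamma\in G(A[1/\xi\varphi^{-1}(\xi)])$ trivializes $\E_x$ on the annulus if and only if both $\gamma$ and $\varphi(\gamma)$ define the lattice of $x$ at $\xi$. In this case
\begin{equation}\label{eq matrix}
\gamma^{-1}\varphi(\gamma)\in G(R),\qquad b(x)=b(\gamma^{-1}\varphi(\gamma)).
\end{equation}

Let $x\in\,]\bar x[\,(C)$. By Lemma \ref{lem lift} (3) and (1), there is $h\in G(A)_0$ with $(\bar h,\ov{\varphi(h)})=(p_-,p_+)$ and $h^\sharp P_\mu=\varphi(h)^\sharp P_\mu=x$. Define $\lambda_\pm=\Nm\lambda(1-t^{\pm1})$ using the element $t\in A'$, and put
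\[\gamma=h\,\lambda_-\,\varphi^{-1}(\lambda_+).\]
In $B_\dR^+$ the elements $1-t^{\pm1}$ are uniformizers, and their other $\Gamma$-conjugates are units. So $\lambda_\pm\in\lambda(\xi)T(B_\dR^+)$, whereas $\varphi^{\mp1}(\lambda_\pm)\in T(B_\dR^+)$. Hence \eqref{eq matrix} applies. Put $g=\gamma^{-1}\varphi(\gamma)$. Extend $v_1$ and the reduction map to $R[1/\xi]$. Since $v_{1/q}(t)>0$ and $v_q(t^{-1})>0$, both $\varphi^{-1}(\lambda_+)$ and $\varphi(\lambda_-)$ reduce to $1$. So $\gamma$ and $\varphi(\gamma)$ are integral for $v_1$, with reductions $p_-\lambda_-$ and $p_+\lambda_+$. Thus $g\in G(R)_0$, and $\bar g$ is the element \eqref{eq beta}. This proves one inclusion.

Conversely, keep $x,\gamma,g$, and let $g'\in G(R)_0$ with $\bar g'=\bar g$. By Lemma \ref{lem lift} (1), after $\varphi$-conjugating $g'$ by $G(A)_+$ we may assume $g'\equiv g\bmod\xi$. Consider
\[\epsilon=\gamma g'\varphi(\gamma)^{-1}=\gamma\,(g'g^{-1})\,\gamma^{-1}.\]
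As $\lambda$ is minuscule, $\gamma$ conjugates the kernel of $G(B_\dR^+)\to G(C)$ into $G(B_\dR^+)$. So $\epsilon$ has no pole at $\xi$. It reduces to $1$, hence $\epsilon\in G(R)_+$. Write $\epsilon=a^{-1}\varphi(a)$ by Lemma \ref{lem lift} (2). Then $g'=(a\gamma)^{-1}\varphi(a\gamma)$. Since $g'$ has no pole, $a\gamma$ and $\varphi(a\gamma)$ define the same lattice at $\xi$. It is the lattice of $x'=a^\sharp x\in\,]\bar x[\,(C)$. By \eqref{eq matrix}, $b(g')=b(x')$.
\end{proof}

\begin{prop}\label{prop bound}
Let $w\in\tW$.
\begin{enumerate}
\item There is $g_w\in G(R)_0$ with $\bar g_w=\dot w$ and $b(g_w)=[w]$.
\item If $g\in G(R)_0$ and $\bar g=\dot w$, then $\nu(b(g))\le\nu(b')$ for some $b'\in B(w)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Take $g_w=\zeta^{-1}\dot w(t)\zeta$. It has the form $[s_0]\,\dot w(\pi')$ with $s_0\in S(C^\flat)$. By Lang's theorem for the endomorphism $\mathrm{Ad}(w)\circ\sigma$ of $S_{C^\flat}$, there is $s_1\in S(C^\flat)$ with $g_w=[s_1]^{-1}\dot w(\pi')\varphi([s_1])$.

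(2) Let $L=W_{O_F}(C^\flat)[1/\pi]$, with its $\pi$-adic valuation $v_0$. Let $R^{\mathrm{bd}}\subset L$ be the ring of $\sum[c_j]\pi^j$ with $j+v(c_j)\to\infty$. It is a subring of $R$ and a Banach algebra for $\min(v_0,v_1)$, and its subsets $\{v_0\geq j\}$ are complete for $v_1$. Let $\delta$ be the least positive element of $\bigcup_i(v(Y_i)+\Z)$. Then
\[\mathcal U=\{n\in G(R^{\mathrm{bd}})\mid v_0(n-1)\geq\delta,\ v_1(n-1)>0\}\]
is a closed subgroup of $G(R)_+$. We claim that $g$ is $\varphi$-conjugate under $G(A)_+$ to an element of $\mathcal Ug_w$.

Suppose that $g=\ex(Y)\,n\,g_w$ with $n\in\mathcal U$ and $v_1(Y)\geq r>0$. At the start this holds with $n=1$. Up to an error of valuation $\geq2r$, $Y$ is a finite sum of terms $[c]\pi^jY_i$ with $v(c)+j+v(Y_i)\geq r$. Let $Y_+$ be the sum of the terms with $j+v(Y_i)>0$, and $Y_-$ the sum of the others. Then $\ex(Y_+)\in\mathcal U$ and $v_q(Y_-)\geq qr\geq2r$. So $a=\ex(Y_-)^{-1}$ lies in $G(A)_r$, and $\varphi(a)\in G(R)_{2r}$. Hence
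\[ag\varphi(a)^{-1}\in G(R)_{2r}\cdot\ex(Y_+)\,n\,g_w .\]
Iterating and passing to the limit proves the claim.

So we may assume $g=n[s_0]\dot w(\pi')\in G(R^{\mathrm{bd}})$ with $n\in\mathcal U$. In $G(L)$, the element $n$ lies in the pro-unipotent radical of the parahoric subgroup of $z$. So $n[s_0]$ lies in the Iwahori subgroup. By (H1), the $\sigma$-conjugacy class $b'$ of $g$ in $G(L)$ belongs to $B(w)$.

For each representation of $G$, the matrix $g$ defines a $\varphi$-module over the bounded extended Robba ring of $C^\flat$. Its generic slopes are given by $b'$, and its special slopes by $b(g)$. By Kedlaya's theorem (\cite{Ked} Proposition 5.5.1), the vector of special slopes is dominated by the vector of generic slopes. As this holds for all representations, $\nu(b(g))\le\nu(b')$ by \cite{RR} Lemma 2.2.
\end{proof}

\subsection{The reduction of a Newton stratum}

\begin{thm}\label{thm main}
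Let $b\in B(G,\mu^{-1})$. Then
\[\red_z(X^b)=\coprod_{\substack{w\in{}^J\!\Adm\\ b\in B(w)}}\ov X_{z,w},\]
and this is the union of the closures of the $\ov X_{z,y}$ for the straight $y\in{}^J\!\Adm$ with $[y]=b$.
\end{thm}
\begin{proof}
Call the three sets $Z_1,Z_2,Z_3$, in the order in which they appear. By Theorem \ref{thm purity}, $Z_1$ is closed. So all three are constructible, and it suffices to compare $k$-points.

Let $\bar x\in\ov X_{z,w}(k)$. By Propositions \ref{prop disc} and \ref{prop bound} (1), $]\bar x[$ meets $X^{[w]}$. Since $Z_1$ is closed, this gives $Z_3\subset Z_1$. It also shows that $[w]\in B(G,\mu^{-1})$, so all elements of $B(w)$ have the same Kottwitz invariant as $b$.

If $\bar x\in Z_1$, then the open set $]\bar x[$ contains a $C$-point of $X^b$, by Lemma \ref{lem dim}. By Propositions \ref{prop disc} and \ref{prop bound} (2), $\nu(b)\le\nu(b')$ for some $b'\in B(w)$. So $b\in B(w)$ by (H2). Thus $Z_1\subset Z_2$. Finally, $Z_2\subset Z_3$ is Lemma \ref{lem straight}.
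\end{proof}

\begin{cor}\label{cor tube}
The complement of $\red_z(X^\Berk\setminus X^{b_0})$ in $\ov X_z$ is the union of the $\ov X_{z,w}$ for which $\mathrm{supp}_\sigma(w)$ generates a finite group.
\end{cor}
\begin{proof}
By the theorem, this complement is the union of the $\ov X_{z,w}$ with $B(w)=\{b_0\}$. By (H1) and the closedness of the basic class, this condition means that the Iwahori double coset of $w$ is contained in $b_0$. By \cite{GHN} Proposition 5.6, that holds if and only if $\mathrm{supp}_\sigma(w)$ generates a finite group.
\end{proof}

\section{Examples and open problems}\label{sec ex}

\subsection{Hyperspecial vertices}
Let $G$ be unramified and $z$ hyperspecial. We take $e=1$ and $z=0$, so that $M=H_k$, and we take $\mu$ dominant for $B$. For $\bar x=hP_\mu$, use \eqref{eq beta} with $p_-=h$ and with $p_+\in H(k[t])$ such that $p_+(0)=\sigma(h)$ and $p_+(1)=h$. We find that $\beta(\bar x)$ is the orbit of $\lambda(-t)h^{-1}\sigma(h)$.

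Let $\omega\in W_J$ be minimal in its coset $W_\mu\omega$, where $W_\mu$ is the stabilizer of $\mu$. Then $t^\lambda\omega\in{}^J\tW$. By Proposition \ref{prop orbits} (1), $\ov X_{z,t^\lambda\omega}$ contains the image of the Deligne-Lusztig variety $\{hB\mid h^{-1}\sigma(h)\in B\omega B\}$. These images are the fine Deligne-Lusztig varieties. They cover $H_k/P_\mu$, so they are exactly our strata.

For $\GL_n$ with $(d,n)=1$, Shen and Zhao raise in \cite{SZ} subsection 5.5 the problem of describing the part of $X^{b_0}$ which retracts to a vertex. Corollary \ref{cor tube} determines the residue polydiscs which it contains.

\subsection{Alcoves for $\GL_n$}\label{subsec GLn}
We prove Corollary \ref{intro D}. The point $z$ is the class of the valuation on $F^n$ with orthogonal basis $e_1,\dots,e_n$ and $v(e_i)=z_i$. The reduction $\bar x\subset k^n$ of $x$ has $p_I(\bar x)\neq0$ exactly when $I$ minimizes $v(p_I)+\sum_{l\in I}z_l$. As $J=\emptyset$, the stacks $\N$ and $\Bun_\cP$ have the same points, and the closure order is opposite to the Bruhat order.

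Put $e_{i+n}=t^{-1}e_i$. The trivial torsor corresponds to $\cO^n$ with the lattice chains $\langle e_l\mid l\le j\rangle$ at $0$ and $\langle e_l\mid l\geq i\rangle$ at $\infty$. Its modification consists of the sections $f$ with $f(1)\in\bar x$. The Birkhoff class of the modification is equivalent to the collection of numbers
\[\dim\{f\in\langle e_i,\dots,e_j\rangle\mid f(1)\in\bar x\}\qquad(i\le j).\]
So the $\ov X_{z,w}$ are the open positroid varieties of \cite{KLS}. The complement of the open stratum consists of the $n$ irreducible divisors $p_{I_i}=0$. These are therefore the closures of the $n$ strata $\ov X_{z,s\tau}$, with $s$ simple. The divisor of $s$ contains $\ov X_{z,w}$ if $s$ occurs in $w\tau^{-1}$, and is disjoint from it otherwise.

The shift $e_i\mapsto e_{i+1}$ normalizes $I^\pm$. It rotates both the set of divisors and the affine Dynkin diagram by one step. Moreover $\sigma$ acts trivially on the diagram, and $\mathrm{Ad}(\tau)$ rotates it by $\pm d$ steps. So $\mathrm{supp}_\sigma(w)$ is a proper subset of the diagram if and only if $p_{I_i}(\bar x)\neq0$ for all $i$ in some class modulo $\gcd(d,n)$. Now Corollary \ref{intro D} follows from Corollary \ref{cor tube}.\qed

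\medskip
For example, let $(d,n)=(2,5)$, the first case which is not fully Hodge-Newton decomposable. The only class with $c(b)=1$ has slopes $(\frac12,\frac12,\frac13,\frac13,\frac13)$, up to sign. By Theorems \ref{thm purity} and \ref{thm main} and cyclic symmetry, $X^b$ reduces onto the divisor
\[p_{12}\,p_{23}\,p_{34}\,p_{45}\,p_{51}=0 .\]
The inverse image of its complement is an affinoid domain contained in $X^{b_0}$, with Shilov boundary $\theta(z)$.

\subsection{Open problems}
Theorem \ref{thm purity} also applies to wildly ramified groups, and to the points of $\B(G,C)$ outside $\B(G,F)$. We have not computed the closed sets $\red_z(X^b)$ in these two cases. For wild $G$ the construction of section \ref{sec fiber} breaks down, because the points above $u=1$ collide in characteristic $p$. The second case concerns arbitrarily small polydiscs, and a solution would determine the period domain completely.

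\end{document}
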